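\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1:} \textbf{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

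\title{Uniqueness and nonexistence of self-similar capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wedge of ideal fluid at rest recoils under surface tension on the length scale $t^{2/3}$. Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello recently obtained such self-similar flows, by a compactness argument, for angles close to $\pi$. We prove that their solution is the only one of finite energy whose surface is a graph. No symmetry and no bound on the slope or the velocity is assumed. We then prove that existence does not extend to all angles. If the angle is close to $2\pi$, there is no symmetric self-similar flow of finite energy bounded by a simple curve, even an overhanging one. This had been suggested by numerical studies of coalescence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
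\tableofcontents

\section{Introduction}

\subsection{The equations}
We study irrotational motions of a planar ideal fluid whose free surface is subject to surface tension only. Points are written $z=x+iy$, and the surface is oriented with the fluid on its right. We denote the arclength by $\ell$, the unit tangent by $\tau=e^{i\vt}$, the outer normal by $n=i\tau$ and the curvature by $\kappa=d\vt/d\ell$. The potential $\Phi$ is harmonic in the fluid domain $\Omega(t)$. The surface moves with normal speed $\partial_n\Phi$, and on it $\Phi_t+\frac12|\nabla\Phi|^2=\kappa$.

A wedge at rest is scale invariant, so one looks for solutions
\[
\Omega(t)=t^{2/3}\Omega,\qquad \Phi(z,t)=t^{1/3}\phi(t^{-2/3}z),\qquad t>0 .
\]
Then $\phi$ is harmonic in $\Omega$, and on $\Gamma=\partial\Omega$
\begin{equation}\label{eq:ss}
\partial_n\phi=\tfrac23\,z\cdot n,\qquad
\kappa=\tfrac13\phi-\tfrac23\,z\cdot\nabla\phi+\tfrac12|\nabla\phi|^2 .
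\end{equation}
Reversing time gives a flow that forms a corner. Its profile $\Psi=-\phi$ is the unknown used in \cite{CCGGP}.

\begin{dfn}\label{def:profile}
Let $0<\theta<2\pi$ and $\gamma=(\theta-\pi)/2$. A \emph{profile of angle $\theta$} consists of a smooth simple curve $\Gamma=\{z(\ell):\ell\in\R\}$, the domain $\Omega$ on its right, and a harmonic function $\phi\in C^\infty(\overline\Omega)$ satisfying \eqref{eq:ss}, such that
\[
\lim_{\ell\to\pm\infty}\frac{z(\ell)}{|z(\ell)|}=\pm e^{\pm i\gamma},\qquad
\sup_\ell\big(|\ell|-|z(\ell)|\big)<\infty,\qquad
K:=\frac12\int_\Omega|\nabla\phi|^2<\infty .
\]
It is \emph{symmetric} if it is invariant under $x\mapsto-x$. It is a \emph{graph profile of slope} $s=\tan\gamma$ if $\Gamma$ is the graph of a smooth function $f$ with $f-s|x|\in H^1(\R)$.
\end{dfn}

The last two conditions in the display say that the relative surface energy and the kinetic energy are finite. For a graph, the first two follow from $f-s|x|\in H^1$.

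\subsection{Historical background}

\subsubsection*{The recoil of a wedge}
Problem \eqref{eq:ss} was posed and solved numerically by Keller--Miksis \cite{KM}. The first existence theorem is due to Carballeira--Castro-L\'opez--Garc\'ia-Ju\'arez--G\'omez-Serrano--Pasquariello \cite[Theorem 1.1]{CCGGP}. In our terminology, they prove that for $|s|\le s_0$ there is a symmetric graph profile of slope $s$, with
\begin{equation}\label{eq:old}
\|f-s|x|\|_{H^1}+\|f'\|_{L^\infty}+K^{1/2}\le C|s|,\qquad |\nabla\phi|\le C|s|\ang x .
\end{equation}
They solve a regularized problem by degree theory and extract a convergent subsequence, which gives no information on uniqueness. For other dispersive equations, self-similar profiles have been built by contraction around an approximate solution; see Correia--C\^ote--Vega \cite{CCV} and G\'omez-Serrano--Pasquariello \cite{GP}. A contraction gives uniqueness only near the approximate solution, in a norm that prescribes the behavior at infinity.

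\subsubsection*{Thin voids and coalescence}
For $\theta$ close to $2\pi$, the fluid surrounds a thin void of half-angle $\alpha=\pi-\theta/2$. This is a model for the coalescence of inviscid drops. The surfaces computed by Keller--Milewski--Vanden-Broeck \cite{KMV} and Billingham--King \cite{BK} cross themselves when $\alpha$ is below about $2.87^\circ$. Billingham and King also derived a limit problem for $\alpha\to0$ and found no numerical solution of it. Duchemin--Eggers--Josserand \cite{DEJ} observed a related reconnection of the surface between coalescing drops. To our knowledge, nonexistence had not been proved for any angle.

\subsection{Main results}

\begin{thm}[Uniqueness]\label{thm:U}
There is $s_1>0$ such that for every $|s|\le s_1$ there is exactly one graph profile of slope $s$. It is symmetric and satisfies
\begin{equation}\label{eq:decay}
|f'(x)-s\sgn x|\le C|s|\ang x^{-3/2},\qquad
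|f''(x)|\le C|s|\ang x^{1/2},\qquad
|\nabla\phi(z)|\le C|s|\ang z^{-1/2}.
\end{equation}
\end{thm}

The existence assertion is that of \cite{CCGGP}. Uniqueness holds in the whole energy class: a competing graph need not be even, Lipschitz, or of small energy. The exponents in \eqref{eq:decay} are those of the linearized solution, and they replace the growing velocity bound in \eqref{eq:old} by a decaying one.

It is natural to ask whether a profile exists for every angle, once the surface is allowed to overhang. For symmetric profiles the answer is no.

\begin{thm}[Nonexistence]\label{thm:N}
There is $\theta_*<2\pi$ such that no symmetric profile has an angle $\theta\in[\theta_*,2\pi)$.
\end{thm}

\begin{cor}[Rate of blow-up]\label{cor:rate}
For $0<|s|\le s_1$, the self-similar flow that forms the corner $y=s|x|$ at $t=0$ satisfies $|\nabla\Phi(z,t)|\le C|s|(|t|^{2/3}+|z|)^{-1/2}$. Its maximal speed is a positive finite multiple of $|t|^{-1/3}$, and the velocity stays bounded outside any neighborhood of the vertex.
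\end{cor}

\begin{cor}[A restriction on the slope is necessary]\label{cor:slope}
The existence statement of \cite[Theorem 1.1]{CCGGP} is false for all sufficiently large $s>0$, whatever the constant in its bounds.
\end{cor}

\begin{rem}
Our proofs give no numerical value for $s_1$ or $\theta_*$ and do not decide the remaining angles. Theorem \ref{thm:U} does not exclude overhanging profiles near $\theta=\pi$, and Theorem \ref{thm:N} does not exclude asymmetric ones near $2\pi$.
\end{rem}

\subsection{Discussion of the proof}

\textbf{\emph{From finite energy to small slope.}}
At distance $R$ from the origin the surface carries waves of length about $R^{-2}$, so steep waves cost little energy. A minimum principle bounds the curvature from below. Hence a steep slope persists over a fixed fraction of a wavelength, and the harmonic extension of $\tau$ detects it. The momentum balance forces this extension to be almost constant. The energy identity, and the idea of combining a momentum balance with Poisson averages, come from \cite[Sections 3 and 4]{CCGGP}, where slope and weighted velocity are assumed small.

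\textbf{\emph{Decay and uniqueness.}}
In conformal coordinates the Bernoulli condition reads $\vt'=-k\sinh v$. This is a slowly varying version of the equation for Crapper's waves \cite{Cr,OS}, and it has no quadratic term. We derive from it an almost conserved quantity, which carries the wave amplitude outwards. The non-oscillatory part of the solution is recovered by integrating inwards from infinity. The same two steps show that the difference of two profiles is controlled by its size on a bounded set, and compactness reduces uniqueness to a linear problem.

\textbf{\emph{Nonexistence.}}
Here we have no uniform regularity for the surface. Testing the equations with a potential flow, in the spirit of \cite{AFM}, shows that the tip of a thin void must recede very fast. Next, let $Z$ map a slit plane onto the fluid. A version of the classical area theorem identifies the Dirichlet integral $\cD$ of $Z(\zeta)/\zeta$ with a Taylor coefficient of the complex potential. The momentum balance shows that this coefficient is $o(\cD)$, which is absurd.

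\subsection{Outline}
Section \ref{sec:prelim} contains the basic identities. Sections \ref{sec:slope} and \ref{sec:decay} give a priori estimates for graph profiles. Theorem \ref{thm:U} is proved in Section \ref{sec:U}. Theorem \ref{thm:N} and the corollaries are proved in Section \ref{sec:N}; the proof of that theorem uses only Section \ref{sec:prelim}. Two elliptic lemmas are in the appendix.

\subsection{Notation}
We write $\HH$ for the lower half-plane and $\ang z=(1+|z|^2)^{1/2}$. The notations $a\lesssim b$ and $a=O(b)$ involve constants independent of the angle and of the profile, unless stated otherwise. For the classical facts on conformal maps, harmonic measure and elliptic equations we refer to \cite{GM,GT}.

\section{Formulation and preliminaries}\label{sec:prelim}

Let $F=\phi+i\psi$ be holomorphic in $\Omega$ and $W=dF/dz$. The first equation in \eqref{eq:ss} says that along $\Gamma$
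\begin{equation}\label{eq:kin}
d\psi=\tfrac23\Im(\bar z\,dz)=\tfrac23(x\,dy-y\,dx).
\end{equation}
Equivalently, $\overline W\,d\bar z=W\,dz-\frac23(\bar z\,dz-z\,d\bar z)$. Multiply the second equation by $d\bar z$ and insert this in the quadratic term. Since $\kappa\,d\bar z=i\,d\bar\tau$, we obtain the momentum balance
\begin{equation}\label{eq:mom}
i\,d\bar\tau=\tfrac12W^2\,dz+\tfrac13\phi\,d\bar z-\tfrac23\bar z\,d\phi\qquad\text{along }\Gamma .
\end{equation}
In terms of $\chi=\phi-\frac13|z|^2$, the equations are
\begin{equation}\label{eq:chi}
-\Delta\chi=\tfrac43\ \text{ in }\Omega,\qquad
\partial_n\chi=0,\quad \kappa=\tfrac12|\nabla\chi|^2-B\ \text{ on }\Gamma,\qquad B:=\tfrac19|z|^2-\tfrac13\chi .
\end{equation}
Let $z(w)$ be a conformal parametrization of part of $\Omega$ by a subset of $\HH$, with real $w$ mapped to $\Gamma$. Put $\omega=\log z'=u+i\vt$. Then on the real axis
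\begin{equation}\label{eq:conf}
\vt'=\tfrac12Q^2e^{-u}-Be^{u},\qquad Q:=(\chi\circ z)' .
\end{equation}
All these equations are invariant under rotations about the origin.

\begin{lem}[Energy balance]\label{lem:energy}
Every profile satisfies
\[
K+\lim_{\ell\to\infty}\big(2\ell-|z(\ell)|-|z(-\ell)|\big)=0 .
\]
\end{lem}

\begin{proof}
In this proof constants depend on the profile. Let $r(\ell)=|z(\ell)|$. By assumption $1-\sgn(\ell)\dot r\ge0$ is integrable. So, for large $R$ outside a set of finite measure, the circle $|z|=R$ meets $\Gamma$ in exactly two points $z(\ell_\pm)$ and meets $\Omega$ in one arc $C_R$. The function
\[
\int_{C_R}|W|^2|dz|+\sum_\pm\big(1\mp\dot r(\ell_\pm)\big)
\]
is integrable over these $R$, so it is $o(1/(R\log R))$ along a sequence, which we call \emph{good radii}. Near infinity $\Omega$ contains a sector around the negative imaginary axis, so $K<\infty$ gives $|\phi(-iR)|\lesssim\sqrt{\log R}$. Thus $\int_{C_R}(|z||W|^2+|\phi||W|)|dz|\to0$ along good radii.

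Multiply \eqref{eq:mom} by $z$ and take imaginary parts. With \eqref{eq:kin} this gives
\[
d(r\dot r)-d\ell=\tfrac12\Im(zW^2dz)-\tfrac12\phi\,d\psi .
\]
Integrate from $\ell_-$ to $\ell_+$. The left side gives $2R-(\ell_+-\ell_-)+o(1)$. By the theorems of Cauchy and Green, the right side gives $K+o(1)$.
\end{proof}

\section{A priori energy and slope estimates}\label{sec:slope}

In Sections \ref{sec:slope}--\ref{sec:U} we consider graph profiles with $\e:=|s|$ small. Set $N=f-s|x|$ and
\[
U=\int_\Gamma\big(1-\cos(\vt-\gamma\sgn x)\big)\,d\ell\approx\int_\R\min(|N'|^2,|N'|)\,dx .
\]
Since $N\to0$ at infinity, Lemma \ref{lem:energy} reads $K+U=2f(0)\sin\gamma$.

\begin{prop}[Energy bounds]\label{prop:energy}
We have $K+U\lesssim\e^2$ and $|N|\lesssim\e$. Moreover $|\phi|\lesssim\e$ on $\Sigma=\{y=s|x|-1\}$.
\end{prop}

\begin{proof}
Let $E=K+U$ and $h=\|N\|_{L^\infty}$. Let $g$ be the indicator function of $[a,a+1]$ with $a\ge1$; intervals on the negative axis are treated in the same way. The function $\eta=x^{-2}\int_0^xx'g(x')\,dx'$ satisfies $2\eta+x\eta'=g$ and $\|\eta\|_{H^1}\lesssim1$. Extend it to $\Omega$ by multiplying by a cutoff in $y-s|x|$ that equals $1$ above $-h$ and $0$ below $-h-1$. Green's formula gives
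\[
\frac23\Big|\int Ng\Big|=\frac23\Big|\int(N-xN')\eta\Big|=\Big|\int_\Gamma\eta\,\partial_n\phi\Big|\lesssim\sqrt{K(1+h)} .
\]
The oscillation of $N$ on an interval of length $3$ is $O(\sqrt U+U)$. Hence $h\lesssim\sqrt E+E$. As $E\le2\e h$, we get $E\lesssim\e^2$ and $h\lesssim\e$. The mean value property now gives
\begin{equation}\label{eq:Wd}
|W(z)|\lesssim\e/\dist(z,\Gamma).
\end{equation}

Let $\varphi(x)=\phi(x+if(x))$. Integrating on vertical segments, we see that $\int\varphi g$ differs by $O(\e)$ from the values of $\phi$ on $\Sigma$ over $[a,a+1]$. In the same way $\int|\varphi|g$ grows at most logarithmically in $a$. Now take $\eta=\frac32x^{-3/2}\int_0^x\sqrt{x'}g(x')\,dx'$, so that $\eta+\frac23x\eta'=g$, and test the real part of \eqref{eq:mom} with $\eta$. The logarithmic bound allows us to remove a cutoff at infinity, and we find
\[
\int\varphi g\,dx=-\int\eta'(\sin\vt-\sin\gamma)\,dx-\frac12\Re\int_\Gamma\eta W^2dz .
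\]
The first term is $O(\sqrt U)$. The second is $O(K)$ by Stokes' theorem.
\end{proof}

For $s=0$ this gives $f=0$ and $\phi=0$. From now on $s\neq0$.

\begin{lem}[One-sided curvature bound]\label{lem:curv}
We have $\frac d{dx}\sin\vt=\kappa\ge-C\ang x^2$.
\end{lem}

\begin{proof}
Consider the part of $\Omega$ where $|\Re z|<R$ and $\Im z>-R$. Choose $R\in[2\ang x,4\ang x]$ so that the integral of $|W|^2$ over its three straight sides is $O(\e^2/R)$. These sides cross $\Sigma$, so $|\phi|\lesssim\e$ and $\chi\ge-CR^2$ on them. By \eqref{eq:chi} and Hopf's lemma, $\chi$ attains its minimum on these sides. Thus $\kappa\ge-B\ge-CR^2$.
\end{proof}

\begin{prop}[Small slope]\label{prop:slope}
For every $\delta>0$ we have $|\vt|\le\delta$ on $\Gamma$, provided $\e$ is small in terms of $\delta$.
\end{prop}

\begin{proof}
Let $\delta<1/10$, and suppose that $|\vt|\ge\delta$ somewhere. Let $x_*$ be such a point with $|x_*|$ minimal. By reflection we may assume $x_*\ge0$. By Lemma \ref{lem:curv}, $|\vt|\ge\delta/2$ on an interval $I$ with endpoint $x_*$ and length $\approx\delta\ang{x_*}^{-2}$. It lies to the right of $x_*$ if $\vt(x_*)>0$ and to the left otherwise. Thus $U\gtrsim\delta^3\ang{x_*}^{-2}$, and $x_*\ge4$ for small $\e$.

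\step1{A harmonic form of the momentum balance.}
Let $\Omega'=\{x_-<x<x_+,\ sx-1<y<f(x)\}$ and $\Lambda=\partial\Omega'\setminus\Gamma$. We choose $x_\pm$ with $1<\pm(x_\pm-x_*)<2$ so that $\int_\Lambda|W|^2\lesssim\e^2$ and $|\vt(x_-)|\lesssim\e$. Let $z_*$ and $z_-$ be the points of $\Gamma$ over $x_*$ and $x_-$. Put $\nu=z_*/|z_*|=1+O(\e)$ and $c=\frac23|z_*|$.

Normalize $\psi(z_-)=0$, and let $G$ and $J$ be the primitives of $\frac12W^2$ and $F$ that vanish at $z_-$. Then $F,G,J$ are $O(\e)$ on $\Lambda$. Vertical integration gives $\int_{x_-}^{x_+}|F(x+if(x))|\,dx\lesssim\e$. Since $\phi\,d\bar z=F\,dx-i\,d\Im J$, integrating \eqref{eq:mom} from $z_-$ gives, on $\Gamma\cap\partial\Omega'$,
\[
i(\nu\bar\tau-1)=\nu G-c\big(\phi-\phi(z_-)\big)+q+O(\e),\qquad
q:=-i\nu\Im J-\tfrac23\nu(\bar z-\bar z_*)\phi .
\]
Let $T$ and $\phi_\Lambda$ be the bounded harmonic functions in $\Omega'$ with $(T,\phi_\Lambda)=(\nu\bar\tau,0)$ on $\Gamma$ and $(T,\phi_\Lambda)=(1,\phi-\phi(z_-))$ on $\Lambda$. The harmonic function
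\[
\mathcal E=i(T-1)-\nu G+c\big(\phi-\phi(z_-)-\phi_\Lambda\big)
\]
equals $q+O(\e)$ on $\partial\Omega'$. Since $\|\Delta q\|_{L^2}\lesssim\|W\|_{L^2}\lesssim\e$ and $\Omega'$ has bounded diameter, $\mathcal E=q+O(\e)$ in all of $\Omega'$.

Consider the cone $\{z_*+\varrho e^{ia}:0<\varrho<\frac12,\ |a+\frac{3\pi}4|<\frac\pi8\}$. It lies under the part of $\Gamma$ where $|\vt|\le\delta$, so $\dist(z,\Gamma)\approx|z-z_*|$ in it. By \eqref{eq:Wd}, $|F|\lesssim\e\log(2/|z-z_*|)$ there. Hence $q$ and $\mathcal E$ are $O(\e)$ in the cone. Also, $\Omega'$ lies in a sector with vertex $z_*$ and opening $\frac{3\pi}2+\delta$. A barrier gives $|\phi_\Lambda|\lesssim\e|z-z_*|^{3/5}$.

\step2{Descent to the wavelength.}
Let $m=1-\Re T$. Since $|T|\le1$, we have $|T-1|^2\le2m$. For $0<d\le\frac14$ put $p_d=z_*+de^{-3\pi i/4}$ and $\mu(d)=m(p_d)+\e$. The imaginary part of $\mathcal E$ gives $\Im(\nu G)=-m+O(\e)$. By Harnack's inequality and interior estimates, $|G'|+|\nabla T|\lesssim\sqrt\mu/d$ at $p_d$. The real part of $\mathcal E$ then gives
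\[
|W(p_d)|\lesssim\frac{\sqrt{\mu(d)}}{c\,d}+\e d^{-2/5}.
\]
Since $G'=\frac12W^2$, it follows that
\[
\mu(d)\lesssim\e+|G(p_d)|\lesssim\e+\int_d^{1/4}\frac{\mu(\varrho)}{c^2\varrho^2}\,d\varrho .
\]
Gronwall's lemma gives $m(p_d)\lesssim\e$ for $d=c^{-2}$.

On the other hand, $m\gtrsim\delta^2$ on the arc over $I$, and $|I|\approx\delta c^{-2}$. Over $[x_*-1,x_*]\cup I$ we have $-\delta\le\vt<\pi/2$, so this part of $\Gamma$ is a uniformly Lipschitz graph after a rotation by $\pi/4$. The harmonic measure of the arc over $I$, seen from $p_{c^{-2}}$, is therefore bounded below in terms of $\delta$ alone. This is a contradiction for small $\e$.
\end{proof}

\section{A priori decay estimates}\label{sec:decay}

We fix a small absolute constant $\delta$ and assume $|\vt|\le\delta$. In particular $\|N'\|_{L^2}\lesssim\e$.

\subsection{Conformal coordinates}
Let $\beta=\theta/\pi=1+O(\e)$. The function $Z_0(\zeta)=-i(i\zeta)^\beta$ maps $\HH$ onto the wedge. We discuss the right half of $\Gamma$; the left half is treated by reflection. The \emph{rotated frame} is the one obtained by multiplying $z$ by $e^{-i\gamma}$.

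\begin{lem}\label{lem:map}
If $\psi(-i)=0$, then $|F|\lesssim\e\log(2+|z|)$. There is a conformal map $Z:\HH\to\Omega$ with $|Z-Z_0|\lesssim\e\ang{Z_0}^{-7/8}$.
\end{lem}

\begin{proof}
Along $\Gamma$ we have $d\psi/dx=\frac23(xN'-N)$. So $\psi$ has $C^{1/2}$ seminorm $O(\e R)$ on $\Gamma\cap\{|z|\le R\}$. The boundary H\"older estimate gives $|W|\lesssim\e\ang z\dist(z,\Gamma)^{-1/2}$ near $\Gamma$. Together with \eqref{eq:Wd}, this proves the first claim.

In the rotated frame $y/x\to0$ along the right half of $\Gamma$, and \eqref{eq:kin} reads $d\psi=\frac23x^2d(y/x)$. Hence, for $x\ge1$,
\begin{equation}\label{eq:y}
y=\frac{3\psi}{2x}-3x\int_x^\infty\frac{\psi}{x'^3}\,dx'=O\Big(\frac{\e\log(2+x)}x\Big).
\end{equation}
Return to the original frame. Let $b=1/\beta-1$ and $\zeta_*(z)=z(1+iz)^b\big(1-\frac b{1+iz}\big)$. Then $\zeta_*=z+O(\e)$ for $|z|\le2$, and $\zeta_*=z(iz)^b(1+O(\e|z|^{-2}))$ for $|z|\ge2$. Here $z(iz)^b$ is the inverse of $Z_0$. By \eqref{eq:y}, $|\Im\zeta_*|\lesssim\e\ang z^{-9/10}$ on $\Gamma$, and its $C^{1/2}$ seminorm on $\Gamma\cap\{|z|\le R\}$ is $O(\e R^2)$.

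Solve the Dirichlet problem with these data. By Lemma \ref{lem:dir} there is a holomorphic $h=O(\e\ang z^{-8/9})$ such that $\zeta_*-h$ is real on $\Gamma$. By the argument principle, $\zeta_*-h$ maps $\Omega$ conformally onto $\HH$. Its inverse is the required map.
\end{proof}

The map $Z$ is smooth up to $\R$. As for any region below a graph with $|\vt|\le\delta$, we have $|\arg Z'|\le\delta$ in $\HH$. Far from the origin we use the rotated frame and the coordinate $w=\zeta^\beta$:
\[
z(w)=e^{-i\gamma}Z(\zeta)=w+\tilde z(w),\qquad w\in S:=\{|w|\ge1,\ -\tfrac\pi4\le\arg w\le0\}.
\]
On $S$, primes denote $w$-derivatives, $\omega=\log z'=u+i\vt$, $R=|w|$ and $d=|\Im w|$. By Lemma \ref{lem:map} and Cauchy's estimates,
\begin{equation}\label{eq:zt}
|\tilde z|\lesssim\e R^{-7/8},\qquad|\tilde z'|\lesssim\e R^{-7/8}/d,\qquad|\vt|\le2\delta .
\end{equation}

For large $R$, on the half-disc $D_R=\{w\in\HH:|w-R|<R/2\}$, define
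\[
\chi_R=\chi\circ z+\frac13|w|^2+\frac43\Big(\Im w\,\Im\tilde z+\Re\int_R^w\tilde z\Big).
\]
By \eqref{eq:chi}, $-\Delta\chi_R=\frac43|\tilde z'|^2$, with zero Neumann data on the diameter. Also $|\chi_R|\lesssim\e R^{1/8}$. The coefficients of \eqref{eq:conf} satisfy
\begin{equation}\label{eq:QB}
Q=-\tfrac23w-\tfrac43\Re\tilde z+\chi_R',\qquad
B=\tfrac29|z|^2-\tfrac13\phi,\qquad
B'=\tfrac29\Re(\bar zz')-\tfrac13Q .
\end{equation}
Suppose $-\Delta a=\rho$ in $D_R$ with zero Neumann data on the diameter, and let $\rho^*(\varrho)$ be the supremum of $|\rho|$ at depth $\varrho$. Even reflection and the Newtonian potential give, at $w=R$ and for any fixed $p\ge1$,
\begin{equation}\label{eq:newton}
\begin{aligned}
|\nabla a|&\lesssim R^{-1}\sup|a|+\int_0^{R/2}\rho^*(\varrho)\log(R/\varrho)\,d\varrho,\\
|\nabla^2a|&\lesssim_p R^{-2}\sup|a|+\log R\,\sup|\rho|+R^{-p}\sup|\nabla\rho| .
\end{aligned}
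\end{equation}

\begin{lem}[Rough bounds]\label{lem:rough}
On each bounded subset of $\overline\HH$, the functions $Z-\zeta$ and $F\circ Z$ are $O(\e)$ in $C^4$. On $S$ we have $|\omega|\le C$, and the derivatives of $\tilde z$ and $F$ of order at most $4$ are $O(\e R^C)$.
\end{lem}

\begin{proof}
We have $|\arg Z'|\le\delta$ and $Z'(-i)=1+O(\e)$. By Zygmund's theorem on conjugates of bounded functions, $|Z'|^{\pm1}$ is bounded in $L^8$ on bounded horizontal segments. Thus $\Delta(\chi\circ Z)$ is bounded in $L^4_{\rm loc}$. So $Q$ and $B$ are locally bounded when \eqref{eq:conf} is written in the coordinate $\zeta$. That equation bounds $\vt'$ in $L^2_{\rm loc}$, and hence $\log Z'$ in $C^{1/2}_{\rm loc}$. Lemma \ref{lem:loc}, with $(\zeta,0)$ as second solution, gives the first claim.

On $S$, \eqref{eq:zt} gives $|\omega'|\lesssim\delta/d$, and $|\omega|\le1$ for $d\ge CR^{-7/8}$. So $|\tilde z'|\lesssim(R^{-7/8}/d)^{1/4}$ for smaller $d$. By \eqref{eq:newton}, $|\chi_R'|\lesssim R^{-3/4}$. Therefore $Q^2\approx B\approx R^2$ for $R\ge R_0$, where $R_0$ is an absolute constant.

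On an interval of length $R^{-2}$ around $R$, Zygmund's theorem bounds the average of $e^{2|u-\bar u|}$, where $\bar u=u(R-iR^{-2})$. Integrating \eqref{eq:conf} over this interval gives $c_1e^{-\bar u}-c_2e^{\bar u}=O(1)$ with $c_1,c_2\approx1$. So $|\bar u|\le C$, and $R^{-2}\vt'$ has bounded mean square. It follows that, near the axis, $\omega$ is bounded in $C^{1/2}$ at scale $R^{-2}$. The Phragm\'en--Lindel\"of principle gives $|\omega|\le C$ in $S$. Finally we apply Lemma \ref{lem:loc} on unit half-discs, with $(w,0)$ as second solution.
\end{proof}

Put $L=\e R^{-7/4}$. We now know that $|\tilde z'|\lesssim\min(1,\e R^C,\e R^{-7/8}/d)$, so \eqref{eq:newton} gives $|\chi_R'|\lesssim RL$. For real $w\ge R_0$, equation \eqref{eq:conf} becomes
\begin{equation}\label{eq:sinh}
\vt'=-k\sinh v,\qquad v=u-u_0,\qquad k=|Q|\sqrt{2B},\qquad u_0=\log\frac{|Q|}{\sqrt{2B}} .
\end{equation}
By \eqref{eq:QB}, $k=\frac49w^2(1+O(L))$ and $u_0=O(L)$.

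\subsection{The amplitude of the waves}
The next lemma will be used both for one profile and for the difference of two.

\begin{lem}\label{lem:amp}
Let $R\ge4$, and let $h$ be holomorphic in $D_R$ and $C^1$ on its closure, with $|\Re h|\le V$ and $|h'|\le V\min(R^2,1/d)$. Let $H'=\frac12w(h')^2$ with $|H(R-iR/4)|\le V^2$. Suppose that, for some $c_0>0$,
\[
c_0R^3(\Re h)^2+\Im H\le R^3\lambda^2\qquad\text{on the diameter of }D_R .
\]
Then $|\Re h(R)|^3\lesssim_{c_0}V(\lambda^2+V^2R^{-2})$.
\end{lem}

\begin{proof}
Integrating $H'$ gives $|H|\lesssim R^3V^2$. Consider the harmonic function in $D_R$ equal to $(\Re h)^2$ on the diameter and to $0$ on the arc, and let $a(d)$ be its value at $R-id$. The arc has harmonic measure $O(d/R)$ at this point. Hence
\[
a(d)\lesssim\lambda^2+R^{-3}|H(R-id)|+V^2d/R .
\]
Since $(\Re h)^2$ is subharmonic, Harnack's inequality gives $|h'(R-id)|^2\lesssim d^{-2}(a(d)+V^2d/R)$. We integrate $H'$ vertically. For $R^{-2}\le d\le R/4$ this yields
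\[
a(d)\lesssim\lambda^2+V^2\Big(\frac dR+\frac{\log R}{R^3}\Big)+\int_d^{R/4}\frac{a(\varrho)}{R^2\varrho^2}\,d\varrho .
\]
By Gronwall's lemma, $a(R^{-2})\lesssim\lambda^2+V^2R^{-2}$. Finally, if $\mu=|\Re h(R)|$, then $|\Re h|\ge\mu/2$ on an interval of length $\mu/(VR^2)$ around $R$. So $a(R^{-2})\gtrsim\mu^3/V$.
\end{proof}

\begin{prop}[Decay]\label{prop:decay}
On $S$ we have $|\omega|\lesssim\e R^{-3/2}$ and $|\omega'|\lesssim\e R^{1/2}$. In $\Omega$ we have $|W|\lesssim\e\ang z^{-1/2}$. After adding a constant of size $O(\e)$ to $\psi$, we also have $|F|\lesssim\e\ang z^{-8/9}$.
\end{prop}

\begin{proof}
Fix $\bar R\ge1$ and let
\[
A=\e+\sup_{w\ge1}\min(w,\bar R)^{3/2}|u(w)|<\infty,\qquad V=C\min\big(1,A\min(R,\bar R)^{-3/2}\big).
\]
On the part of $\partial S$ off the real axis, $|\omega|\lesssim L$. The barrier $\Re w^{-3/2}+\bar R^{-3/2}$ shows that $|u|+L\le V$ on $S$. Therefore $|\omega'|\lesssim\min(V/d,\e R^C)$, and $|\omega|\lesssim V\log R$ for $R\ge R_0$.

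\step1{An almost conserved quantity.}
Put $\mathcal R=L+V^2\log^3R$. Then $\Re\tilde z'=u+O(\mathcal R)$, and \eqref{eq:newton} gives $\chi_R''=O(\mathcal R)$. By \eqref{eq:QB},
\[
\frac{Q'}Q=\frac{1+2u+O(\mathcal R)}w,\qquad\frac{B'}{2B}=\frac{1+u/2+O(\mathcal R)}w .
\]
Consequently
\begin{equation}\label{eq:u0}
u_0'=\frac{3v}{2w}+O\Big(\frac{\mathcal R}R\Big),\qquad\frac{k'}k=\frac2w+O\Big(\frac{V\log^3R}R\Big).
\end{equation}
By \eqref{eq:sinh}, $|\vt'|\lesssim R^2V$ on the axis. Hence, at scale $R^{-2}$, the $C^{1/2}$ seminorm of $\omega$ is $O(V)$. By \eqref{eq:sinh} and \eqref{eq:u0}, the same holds for $R^{-2}\vt'$. Schauder's estimate gives $|\omega'|\lesssim R^2V$.

Let $m=k(\cosh v-1)\approx R^2v^2$. Since $v\sinh v=2(\cosh v-1)+O(v^4)$,
\[
\tfrac12\Im(\omega')^2=u'\vt'=-m'+\frac{k'}km-u_0'k\sinh v=-m'-\frac mw+O(R|v|\mathcal R).
\]
Let $H$ be the primitive of $\frac12w(\omega')^2$ that vanishes at infinity along $\arg w=-\pi/4$. Then $|H|\lesssim L^2$ where $d\approx R$. The function $\Xi=wm+\Im H$ satisfies
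\[
|\Xi'|\lesssim R^2|v|\,(L+V^2\log^3R),\qquad|\Xi(R_0)|\lesssim\e^2 .
\]

\step2{Closing the estimate.}
We have $\|\Im\tilde z'\|_{L^2(1,\infty)}\lesssim\sqrt U\lesssim\e$. The local form of M.~Riesz's theorem and \eqref{eq:zt} give $\|\tilde z'\|_{L^2(R,2R)}\lesssim\e$. Thus $\int_R^{2R}|v|\lesssim\min(RV,\e R^{1/2})$, and
\[
\int_R^{2R}|\Xi'|\lesssim\big(\e AR^{-1/4}+\e A^2R^{-1/2}\log^3R\big)\max(1,R/\bar R)^3 .
\]
Summing over dyadic intervals, $|\Xi(R)|\lesssim\e(A+A^2)\max(1,R/\bar R)^3$. So Lemma \ref{lem:amp} applies to $h=\omega$, with $\lambda^2=C\e(A+A^2)\min(R,\bar R)^{-3}$. We use it for $R\ge R_1$, and Lemma \ref{lem:rough} for $R\le R_1$. This gives
\[
A^3\le C_{R_1}\e^3+C\big(\e A^2+\e A^3+R_1^{-2}A^3\big).
\]
Taking $R_1$ large and then $\e$ small, we get $A\lesssim\e$, uniformly in $\bar R$. Hence $|u|\lesssim\e R^{-3/2}$ and $|\omega'|\lesssim\e R^{1/2}$.

Now let $h=\omega'+\frac49iw^2\omega$. By \eqref{eq:sinh}, $|\Im h|\lesssim\e R^{1/4}$ on $\partial S$, and hence in $S$. Integrating $|h'|\lesssim\e\min(R^{1/4}/d,R^C)$ from the ray $\arg w=-\pi/4$ gives $|h|\lesssim\e R^{1/4}\log(2R)$. Therefore $|\omega|\lesssim\e R^{-3/2}$.

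\step3{The potential.}
On the axis $F'=Q+\frac23\bar zz'=\frac23w\tilde z'+O(RL)$. So $|W|\lesssim\e\ang z^{-1/2}$ on $\Gamma$. The Phragm\'en--Lindel\"of principle for $(1+iz)^{1/2}W$ extends this to $\Omega$.

In the rotated frame, let $G$ be the primitive of $\frac12W^2dz$ that vanishes at infinity along $\arg w=-\pi/4$. By the last bound and \eqref{eq:Wd}, $|G|\lesssim\e^2$. With $P=\Re G-\sin\vt=O(\e)$, the real part of \eqref{eq:mom} reads $dP=\frac23x^{3/2}d(x^{-1/2}\phi)$. Since $\phi=o(x^{1/2})$, along the right half of $\Gamma$
\begin{equation}\label{eq:phi}
\phi=\frac{3P}{2x}-\frac94x^{1/2}\int_x^\infty\frac P{x'^{5/2}}\,dx' .
\end{equation}
So $|\phi|\lesssim\e/\ang z$ on $\Gamma$, and Lemma \ref{lem:dir} applies to $iF$.
\end{proof}

This proves \eqref{eq:decay} for every graph profile of small slope.

\section{Proof of the uniqueness theorem}\label{sec:U}

Consider two graph profiles with the same small slope. Let $Z_1,Z_2$ be their maps from Lemma \ref{lem:map}. Regard their potentials $F_1,F_2$, normalized as in Proposition \ref{prop:decay}, as functions on $\HH$. Write $[a]=a_1-a_2$, and set
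\begin{equation}\label{eq:norm}
\cN=\sup_\HH\ang{Z_0}^{2/3}\big(|[Z]|+|[F]|\big)+\sup_\R\big|[\log|Z'|]\big| .
\end{equation}
This is finite by Section \ref{sec:decay}. We show that each term improves far from the origin.

\begin{prop}\label{prop:diff}
We have $|[Z]|+|[F]|\lesssim\cN\ang\zeta^{-5/6}$ in $\HH$, and $|[u]|\lesssim\cN(\e^2+R^{-1/6})^{1/3}$ for real $w\ge1$.
\end{prop}

\begin{proof}
By the maximum principle $|[u]|\le\cN$ on $S$. By Lemma \ref{lem:loc}, the derivatives of $[z]$ and $[F]$ of order at most $4$ are $O(\cN R^C)$. As before, for $R\ge R_0$ it follows that
\[
|[\omega]|+|[z']|\lesssim\cN\min(\log R,\ R^{-2/3}/d).
\]

\step1{The waves.}
We have $|[\chi_R]|\lesssim\cN R^{1/3}$ and $|\Delta[\chi_R]|\lesssim R^{-3/2}|[z']|$. So \eqref{eq:newton} gives $|[\chi_R]'|\lesssim\cN R^{-2/3}$ and $|[\chi_R]''|\lesssim\cN R^{-4/3}$. Also $\Re[z']=[u]+O(\cN R^{-4/3})$. Let $p=[v]$. Taking differences in \eqref{eq:QB}, we obtain
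\[
|[u_0]|+|[\log k]|\lesssim\cN R^{-5/3},\qquad
[u_0]'=\frac{3p}{2w}+O(\cN R^{-7/3}),\qquad
|[\log k]'|\lesssim\frac\cN R .
\]
Since $|v_j|\lesssim\e R^{-3/2}$, equation \eqref{eq:sinh} gives
\[
[\vt]'=-k_1[\sinh v]-[k]\sinh v_2=-k_1p+O\big(\cN(\e^2R^{-1}+R^{-7/6})\big).
\]
The Schauder argument at scale $R^{-2}$, applied to the first equality, gives $|[\omega]'|\lesssim R^2\cN$. With $m=\frac12k_1p^2$ and \eqref{eq:u0}, we find
\[
[u]'[\vt]'=-m'-\frac mw+O\big(\cN^2(\e^2R+R^{5/6})\big).
\]
Let $H'=\frac12w([\omega]')^2$, normalized as before. Integrating from $R_0$, we get
\[
|wm+\Im H|\lesssim\cN^2R^3(\e^2+R^{-1/6}).
\]
Lemma \ref{lem:amp}, with $h=[\omega]$ and $V=C\cN$, gives the bound on $[u]$.

\step2{The non-oscillatory part.}
In the coordinate $w$ we have $G'=(F')^2/(2z')$. Hence $|[G']|\lesssim\cN\min(R^C,1/(Rd))$ and $|[G]|\lesssim\cN$. It follows that $|[P]|\lesssim\cN\log R$. Write the integrals in \eqref{eq:y} and \eqref{eq:phi} in the variable $w$ and subtract. Since $P_j$ and $\psi_j$ are bounded,
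\[
|[\phi]|+|\Im[z]|\lesssim\cN R^{-1}\log R\qquad\text{for real }w\ge R_0 .
\]
As $\xi\to\pm\infty$, we have $(1+i\xi)^{1-\beta}=|\xi|^{1-\beta}e^{\mp i\gamma}(1+O(1/|\xi|))$. So the functions $i[F]$ and $(1+i\zeta)^{1-\beta}[Z]$ have imaginary parts $O(\cN\ang\xi^{-9/10})$ on $\R$. Both tend to zero at infinity, and Lemma \ref{lem:dir} in $\HH$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
A symmetric graph profile exists by \cite[Theorem 1.1]{CCGGP}, and \eqref{eq:decay} has been proved. Suppose that uniqueness fails along a sequence $s\to0$, so that $\cN>0$. By Lemma \ref{lem:loc}, a subsequence of $([Z],[F])/\cN$ converges in $C^3_{\rm loc}(\overline\HH)$ to a holomorphic pair $(\dot Z,\dot F)$, which is $O(\ang\zeta^{-2/3})$. By Proposition \ref{prop:diff}, the suprema in \eqref{eq:norm} taken outside a fixed disc add up to at most $\cN/2$. Hence the limit is not zero.

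By Lemma \ref{lem:rough}, $(Z_j,F_j)\to(\zeta,0)$. So the functions $a=\Im\dot Z$ and $b=\Re\dot F$, which lie in $L^2(\R)$, solve the linearized equations
\[
\tfrac23(a-\xi a')=|D|b,\qquad a''=\tfrac13b-\tfrac23\xi b' .
\]
For frequencies $\nu>0$ these say that
\[
\tfrac23(\nu^2\hat a)'=\nu^{1/2}(\nu^{3/2}\hat b),\qquad\tfrac23(\nu^{3/2}\hat b)'=-\nu^{1/2}(\nu^2\hat a).
\]
Thus $\nu^4|\hat a|^2+\nu^3|\hat b|^2$ is constant. Square integrability near $\nu=0$ forces the constant to vanish. So $a=b=0$ and $\dot Z=\dot F=0$, a contradiction.
\end{proof}

\section{Proof of the nonexistence theorem and corollaries}\label{sec:N}

Suppose that there is a sequence of symmetric profiles with $\alpha=\pi-\theta/2\to0$. All limits in this section refer to this sequence, and we pass to subsequences freely.

Rotate by $-\pi/2$, so that the axis of symmetry is the real axis. A symmetric simple curve meets the axis only once, at the tip $z(0)=x_0$, where $\tau=-i$. The fluid contains $(-\infty,x_0)$, and we normalize $\psi=0$ there. The half $\Gamma_+=\{z(\ell):\ell>0\}$ lies in $\HH$, and $\arg z(\ell)\to-\alpha$. By Lemma \ref{lem:energy}, $|z(\ell)|-\ell$ decreases from $|x_0|$ to $K/2$.

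Divide lengths by $\varrho=\max(1,|x_0|)$ and $F$ by $\varrho^2$, and put $\sigma=\varrho^{-3}\le1$. Then \eqref{eq:kin} is unchanged, while \eqref{eq:mom} becomes
\begin{equation}\label{eq:moms}
i\sigma\,d\bar\tau=\tfrac12W^2dz+\tfrac13\phi\,d\bar z-\tfrac23\bar z\,d\phi .
\end{equation}
In the new units,
\begin{equation}\label{eq:len}
K\le2\sigma,\qquad\ell\le|z(\ell)|\le\ell+1,\qquad|z(\ell)|\ge|x_0|/2 .
\end{equation}
Moreover $\int_0^\infty\big|\tau-z/|z|\big|^2d\ell\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:drift}
|\arg z(\ell)+\alpha|\lesssim\ell^{-1/2},\qquad\int_0^R|\tau-1|\,d\ell\lesssim\sqrt R+\alpha R .
\end{equation}

\subsection{The tip recedes quickly}

\begin{lem}\label{lem:test}
Let $\Upsilon$ be real and smooth on $\overline\HH$, with $\Upsilon=0$ on $(-\infty,1]$, $\Upsilon_y(0)=1$ and $|\nabla^j\Upsilon|\lesssim\ang z^{-3-j}$ for $j\le2$. For large $M$, the function $\Upsilon_M=M\Upsilon(\cdot/M)$ satisfies
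\[
\int_{\Gamma_+}\big(\tfrac13\Upsilon_M+\tfrac23z\cdot\nabla\Upsilon_M\big)\,d\phi=\sigma\big(1+O(M^{-1/2}+\alpha)\big),
\]
where the integral is a limit along good radii.
\end{lem}

\begin{proof}
Multiply \eqref{eq:moms} by $X=(\partial_y-i\partial_x)\Upsilon_M$, take imaginary parts and integrate. We have $\Im(X\,d\bar z)=-d\Upsilon_M$ and $\Im(X\bar z)=-z\cdot\nabla\Upsilon_M$. So the terms containing $\phi$ give the stated integral. Both $X$ and $W$ are real on $(-\infty,x_0]$, so by Stokes' theorem the quadratic term is $O(K/M)=O(\sigma/M)$. The left side gives $-\sigma\int\Re(\bar\tau\,dX)$. By \eqref{eq:drift} this equals $\sigma(X(x_0)+O(M^{-1/2}+\alpha))$, and $X(x_0)=1+O(1/M)$.
\end{proof}

\begin{lem}\label{lem:fast}
We have $\sigma\to0$, and eventually $x_0=1$.
\end{lem}

\begin{proof}
Let $\mathcal A(R)$ be the area of $\{|z|<R\}\setminus\Omega$. By the divergence theorem and the kinematic condition, the flux of $\nabla\phi$ through $\Omega\cap\{|z|=R\}$ equals $\frac23(2\mathcal A-R\mathcal A')$ for almost every $R$. Since $\mathcal A/R^2\to\alpha$ as $R\to\infty$,
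\[
\mathcal A(R)\le\alpha R^2+\frac32R^2\int_{\Omega\cap\{|z|>R\}}\frac{|W|}{|z|^3}\le\alpha R^2+C\sqrt{E(R)},\qquad
E(R):=\int_{\Omega\cap\{|z|>R\}}\frac{R^2|W|^2}{|z|^2}.
\]
As $\int_0^\infty E(R)\,dR/R=K\le2$, there is $R\in[\alpha^{-1/8},\alpha^{-1/4}]$ with $E(R)\lesssim1/|\log\alpha|$. Since $\mathcal A$ is increasing, $\mathcal A(\alpha^{-1/8})\to0$.

Choose a real $a\in C_c^\infty(1,2)$ with $\int a=\int xa=0$ and $\int x^{-2}a=1$. Apply Lemma \ref{lem:test} to $\Upsilon=\Im\int a(x)(x-z)^{-1}dx$, with $M$ large and fixed. The integrand is $\Im h\,d\phi$, where $h$ is holomorphic in $\HH$, real on $(-\infty,x_0]$, and $|h|+|zh'|\lesssim\ang z^{-3}$. By Cauchy's theorem, \eqref{eq:kin}, and the divergence theorem in $\HH\setminus\Omega$,
\[
\sigma\lesssim\Big|\int_{\Gamma_+}\Re h\,d\psi\Big|=\frac23\Big|\int_{\HH\setminus\Omega}\operatorname{div}(z\Re h)\Big|\lesssim\int_{\C\setminus\Omega}\ang z^{-3}\longrightarrow0 .
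\]
So eventually $|x_0|=1$. By \eqref{eq:len}, the disc $|z|<\frac12$ misses $\Gamma$. It cannot lie in the void, since $\mathcal A(\frac12)\to0$. Hence $0\in\Omega$ and $x_0=1$.
\end{proof}

\subsection{An area theorem}
By Koebe's theorem, after a further dilation by a factor in $[1,8]$ there is a conformal map
\[
Z:\C\setminus[1,\infty)\to\Omega,\qquad Z(0)=0,\quad Z'(0)=1 .
\]
The dilation affects only the constants in the preceding estimates. The map $Z$ is real on $(-\infty,1)$ and sends the lower side of the slit to $\Gamma_+$. From now on $F$ is regarded as a function of $\zeta$, primes denote $\zeta$-derivatives, $\xi=\Re\zeta$, and boundary values are taken from $\HH$. Put
\[
g=Z/\zeta,\qquad\cD=\int_\HH|g'|^2 .
\]

\begin{lem}\label{lem:area}
We have $|g|\le C$, the arc $Z([1,\xi])$ has length $O(\xi)$, and
\begin{equation}\label{eq:area}
\cD=\tfrac{3\pi}4F''(0).
\end{equation}
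\end{lem}

\begin{proof}
The function $\Im\log g$ is bounded and vanishes on $(-\infty,1)$. Hence
\begin{equation}\label{eq:logg}
\log g(\zeta)=\frac1\pi\int_1^\infty\frac{\zeta\,|\arg Z(\xi')|}{\xi'(\xi'-\zeta)}\,d\xi' .
\end{equation}
In particular $|Z(-\xi)|\le\xi$ for $\xi>0$. Let $\xi>1$ and $Z(\xi)=z(\ell)$. The arc $Z([\xi,\infty))$ lies in $\{|z|\ge\ell\}$, and its harmonic measure at $Z(-\xi)$ is bounded below. Beurling's estimate forces $\ell\lesssim\xi$. So $|g|\le C$ on $\R$, by \eqref{eq:len} and \eqref{eq:logg}. The bound extends to $\HH$, because $\log|g|$ is the Poisson integral of its boundary values.

On the real axis, \eqref{eq:kin} reads $d\psi=\frac23\xi^2\Im(\bar g\,dg)$. By Green's formula,
\[
2\int_{\HH\cap\{|\zeta|<R\}}|g'|^2=-\frac{3\psi(R)}{2R^2}-3\int_1^R\frac\psi{\xi^3}\,d\xi+\frac R2\frac d{dR}\int_{-\pi}^0|g(Re^{ia})|^2da .
\]
Since $\psi=0$ on $(-\infty,1)$, integration over semicircles gives $\int_1^\infty\psi^2d\xi/\xi\lesssim K$. Average the identity with respect to $dR/R$ over $[R_1,R_1^2]$ and let $R_1\to\infty$. The first and last terms disappear, the latter because $g$ is bounded. Thus $\cD=-\frac32\int_1^\infty\psi\xi^{-3}d\xi$. On the other hand, Cauchy's formula gives $F''(0)=-\frac2\pi\int_1^\infty\psi\xi^{-3}d\xi$.
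\end{proof}

We record some consequences. By \eqref{eq:area}, $\cD\lesssim\sqrt K\to0$. So $Z\to\zeta$ locally uniformly in the slit plane, and each compact subset of the slit plane eventually lies in $\Omega$. With \eqref{eq:drift} this gives $\sup_{\Gamma_+}|\arg z|\to0$. Therefore $\Im g\to0$ uniformly, and by \eqref{eq:logg}
\begin{equation}\label{eq:axis}
|\zeta|^{-1/16}\lesssim g\le1,\qquad Z'\approx g\qquad\text{for }\zeta\le-1 .
\end{equation}
On $\Gamma_+$ we have $\psi=\frac23xy-\frac43\int y\,dx$. By the length bound, $\psi\to0$ uniformly on bounded intervals. By Poisson's formula, the same holds on bounded subsets of $\overline\HH$.

Define $\tilde x+i\tilde y=\xi(g-1)$ in $\HH$, so that $x=\xi+\tilde x$ and $y=\tilde y$ on the real axis. On bounded sets, $\tilde x$ is bounded, $\tilde y\to0$ uniformly, and both are $O(\sqrt\cD)$ in $H^1$.

\begin{lem}\label{lem:sigma}
We have $K\lesssim\sigma\lesssim\cD$.
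\end{lem}

\begin{proof}
Apply Lemma \ref{lem:test} with $\Upsilon$ equal to $y$ times a cutoff, and $M$ large and fixed. It gives $\sigma\lesssim|\int_{\Gamma_+}y\,b(z)\,d\phi|$ for a fixed $b\in C_c^\infty$. We have $Z\to\xi$ in $L^2_{\rm loc}(\R)$, so by \eqref{eq:len} the integrand is supported in a fixed bounded interval of $\xi$. Since $Z'=g+\zeta g'$, the function $\tilde y\,b(Z)$ is $O(\sqrt\cD)$ in $H^1$ on bounded sets. Stokes' theorem gives $\sigma\lesssim\sqrt{\cD K}\lesssim\sqrt{\cD\sigma}$.
\end{proof}

\subsection{The size of the potential}
Let $\cB$ be a primitive of $(\frac13F-\frac23zW+\frac12W^2)\,dz$, so that
\[
\cB'=\tfrac13FZ'-\tfrac23ZF'+\frac{(F')^2}{2Z'} .
\]
Then \eqref{eq:moms} can be written $i\sigma\,d\bar\tau=d\cB+\varpi$, where
\begin{equation}\label{eq:varpi}
\Re\varpi=\tfrac13\psi\,dy-\tfrac23y\,d\psi,\qquad
\Im\varpi=-\tfrac23\phi\,dy+\tfrac43y\,d\phi-\tfrac13\psi\,dx+\tfrac23x\,d\psi .
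\end{equation}
Put $\Lambda=\cD+|\cB'(0)|$, which is positive by Lemma \ref{lem:sigma}.

\begin{lem}\label{lem:rep}
For $\eta$ of bounded support in $[1,\infty)$ with $\eta(1)=0$,
\begin{equation}\label{eq:dual}
\Big|\int\eta\,d\Re\cB\Big|\lesssim\cD\|\eta\|_*,\qquad
\|\eta\|_*:=\int_1^\infty|\eta'|+\sup_{\xi>1}\xi\big(|\eta|+(\xi-1)|\eta'|\big).
\end{equation}
With $\eta_\zeta(\xi')=\zeta\sqrt{\xi'-1}\big/\big(\xi'(\xi'-\zeta)\big)$, we have
\begin{equation}\label{eq:rep}
\sqrt{1-\zeta}\,\cB'(\zeta)=\cB'(0)-\frac1\pi\int_1^\infty\eta_\zeta\,d\Re\cB .
\end{equation}
Moreover, $F/\Lambda$ is locally bounded in the slit plane, and $|F|\lesssim\Lambda|\zeta|^{1/8}$ for $\zeta\le-1$.
\end{lem}

\begin{proof}
We have $d\Re\cB=\sigma\,d\sin\vt-\Re\varpi$. The first term contributes at most $\sigma\int|\eta'|$. For the second, extend $\eta$ as a function of $\varrho=|\zeta-1|$ and use Stokes' theorem. It contributes at most
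\[
C\|\eta\|_*\int_\HH\Big(|\nabla\psi|+\frac{|\psi|}\varrho\Big)\Big(|g'|+\frac{|\Im g|}\varrho\Big)\lesssim\|\eta\|_*\sqrt{K\cD}.
\]
Here we used Hardy's inequality, which holds because $\psi$ and $\Im g$ vanish on $(-\infty,1)$. With Lemma \ref{lem:sigma}, this proves \eqref{eq:dual}.

For fixed $\zeta$, the parts of $\eta_\zeta$ cut off smoothly to $\xi'<1+a$ and to $\xi'>1/a$ have norm $O(\sqrt a)$. So the integral in \eqref{eq:rep} is defined as a limit of smooth truncations. The two sides of \eqref{eq:rep} have the same imaginary part on $\R$ and are at most logarithmically singular at $1$, so their difference is entire. By Koebe's distortion theorem it is bounded by a power of $\ang\zeta/|\Im\zeta|$ times a power of $\ang\zeta$, so it is a polynomial. By \eqref{eq:axis} and $K<\infty$, the left side is $O(|\zeta|^{1/2}\log|\zeta|)$ as $\zeta\to-\infty$, with a constant depending on the profile. The same holds for the right side, since $\|\eta_\zeta\|_*\lesssim|\zeta|^{1/2}$ for $\zeta\le-1$. The difference is therefore constant, and it vanishes at $0$.

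It follows that $|\cB'|\lesssim\Lambda$ on $(-\infty,-1]$ and on compact subsets of the slit plane. For $\zeta\le-1$ use the variable $x=Z(\zeta)$. By \eqref{eq:axis} and $|F'|^2\lesssim K/\zeta^2$,
\[
\frac13F-\frac23x\frac{dF}{dx}=O(\Lambda|x|^{1/8}).
\]
Finite energy gives $F=o(|x|^{1/2})$, so integration from $-\infty$ yields $|F|\lesssim\Lambda|x|^{1/8}$. On compact sets we have $\frac13FZ'-\frac23ZF'=O(\Lambda)$. This bounds $F/\Lambda$ away from $0$, and the maximum principle bounds it near $0$.
\end{proof}

The bound \eqref{eq:dual} has the same order as \eqref{eq:area}. The next lemma gives the gain we need. It says that the waves exert no mean force across the void.

\begin{lem}\label{lem:gain}
If $\Lambda\lesssim\cD$, then $\int\eta\,d\Re\cB=o(\cD)$ for every real $\eta\in C_c^\infty(1,\infty)$.
\end{lem}

\begin{proof}
\textit{Step 1:} \textbf{Negligible integrals.}
The functions $F/\sqrt\cD$ and $(g-1)/\sqrt\cD$ are bounded in $H^1$ on bounded subsets of $\HH$. The first tends weakly to $0$ by Lemma \ref{lem:rep}. Let $g_\infty$ be a weak limit of the second. In the identity
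\[
\psi'=\tfrac23\xi^2\big(\Im g'+\Im((\bar g-1)g')\big),
\]
the last term is $O(\cD)$ as a distribution on $\R$. So $\xi^2\Im g_\infty'=0$ on $\R$. Since $\Im g_\infty=0$ on $(-\infty,1)$ and $g_\infty(0)=0$, and its Dirichlet integral is finite, we get $g_\infty=0$. By compactness of the trace, $\tilde x,y,\phi,\psi$ are $o(\sqrt\cD)$ in $L^2_{\rm loc}(\R)$.

Let $c(\xi,\tilde x)$ be smooth with bounded support in $\xi$. We claim that
\begin{equation}\label{eq:negl}
\int c\,a\,y\,db=o(\cD)\qquad\text{for }a\in\{y,\psi\},\quad b\in\{\xi,\tilde x,\phi\}.
\end{equation}
For $b=\xi$ this has just been shown. Otherwise use Stokes' theorem with a cutoff. We have $\|\nabla b\|_{L^2}\lesssim\sqrt\cD$ locally. The extension of $c\,a\,y$ is $o(\sqrt\cD)$ in $H^1$, because $\tilde y$ and $\psi$ tend to zero uniformly.

\step2{The multiplier.}
Let $X=\eta+\eta'\,(Z-\xi)$, which approximates $\eta$ evaluated at the complex point $Z$. Then $dX=\eta'dZ+\eta''(Z-\xi)\,d\xi$. Since $\bar\tau\,dZ$ is real,
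\[
\Big|\Re\int X\,i\sigma\,d\bar\tau\Big|\le\sigma\int|\eta''||Z-\xi|\,d\xi=o(\cD).
\]
Next, $\Re(X\varpi)=(\eta+\eta'\tilde x)\Re\varpi-\eta'y\Im\varpi$. We use the identities
\begin{gather*}
y\,d\psi=\tfrac13x\,d(y^2)-\tfrac23y^2dx,\qquad
\int c\,\psi\,dy=-\int c\,y\,d\psi-\int\psi y\,dc,\\
\int c\,d(y^2)=-\int y^2dc,\qquad
\int\eta'\phi\,y\,dy=-\frac12\int y^2(\eta'd\phi+\eta''\phi\,d\xi),
\end{gather*}
the first of which is \eqref{eq:kin}. They reduce every term coming from \eqref{eq:varpi} to \eqref{eq:negl} or to $\int\eta''\phi y^2d\xi=o(\cD)$. Therefore $\Re\int X\,d\cB=o(\cD)$.

It remains to see that $\int\eta'(Z-\xi)\cB'\,d\xi=o(\cD)$. The holomorphic function $(Z-\zeta)\cB'/\cD$ tends to zero locally uniformly in $\HH$. By \eqref{eq:dual} and \eqref{eq:rep}, it is $O(|\Im\zeta|^{-2})$ near the support of $\eta$. So a third primitive tends to zero uniformly up to the axis there, and the boundary values tend to zero as distributions.
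\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
We claim that the integral in \eqref{eq:rep} is $o(\Lambda)$ for each fixed $\zeta$. If $\cD=o(\Lambda)$, this follows from \eqref{eq:dual}. Otherwise we may assume $\Lambda\lesssim\cD$. Then it follows from Lemma \ref{lem:gain}, since the two ends of $\eta_\zeta$ have small norm.

By Lemma \ref{lem:rep}, we may assume that $\cB'(0)/\Lambda\to c$ and that $F/\Lambda\to F_\infty$ locally uniformly in the slit plane. Locally $F'$ is both $O(\Lambda)$ and $O(\sqrt K)$, so $(F')^2=o(\Lambda)$. Hence \eqref{eq:rep} gives
\[
\tfrac13F_\infty-\tfrac23\zeta F_\infty'=\frac c{\sqrt{1-\zeta}} .
\]
The only solution that is holomorphic at $0$ is $F_\infty=3c\sqrt{1-\zeta}$. But $|F_\infty|\lesssim|\zeta|^{1/8}$ for $\zeta\le-1$, so $c=0$ and $F_\infty=0$. By \eqref{eq:area},
\[
\Lambda=\tfrac{3\pi}4F''(0)+|\cB'(0)|=o(\Lambda),
\]
which is a contradiction.
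\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
We have $|\nabla\Phi(z,t)|=|t|^{-1/3}|\nabla\phi(|t|^{-2/3}z)|$, so the bound follows from \eqref{eq:decay}. The velocity is not identically zero. Otherwise the kinematic condition would give $f=xf'$, and a smooth solution of this equation is linear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slope}]
An even, locally smooth solution with $f-s|x|\in H^1$ and finite kinetic energy is a symmetric profile of angle $\pi+2\arctan s$. Theorem \ref{thm:N} excludes it for large $s$.
\end{proof}

\appendix
\section{Elliptic estimates}

\begin{lem}\label{lem:dir}
Let $\Omega$ be the region below a graph $\Gamma$ with $|f'|\le\frac1{10}$ and $|f(0)|\le\frac12$. Let $h$ be holomorphic in $\Omega$, with $\Im h$ continuous on $\overline\Omega$ and of growth at most $\ang z^{1/2}$. Suppose that $|\Im h|\le\lambda\ang z^{-9/10}$ on $\Gamma$, and that the $C^{1/2}$ seminorm of $\Im h$ on $\Gamma\cap\{|z|\le R\}$ is at most $\lambda R^p$ for $R\ge1$. Then there is a real constant $h_\infty$ with $|h-h_\infty|\lesssim_p\lambda\ang z^{-8/9}$.
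\end{lem}

\begin{proof}
In $\Omega$ we have $\Re(1+iz)^{-9/10}\approx\ang z^{-9/10}$. So $|\Im h|\lesssim\lambda\ang z^{-9/10}$, by the Phragm\'en--Lindel\"of principle. Let $d=\dist(z,\Gamma)$. The interior gradient estimate and the boundary H\"older estimate give $|h'|\lesssim\lambda\min(\ang z^{-9/10}d^{-1},\ang z^pd^{-1/2})$. Integrating down vertical lines, we obtain $|h-h_\infty|\lesssim_p\lambda\ang z^{-9/10}\log(2+|z|)$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $(z_j,F_j)$, $j=1,2$, be holomorphic in a lower half-disc of radius $1$ and smooth up to the diameter, where they satisfy \eqref{eq:ss}. Suppose that $|\log z_j'|\le C$ and $|F_j|+|z_j|+\|z_j'\|_{C^{1/2}}\le M$, with $M\ge2$. Then, on the concentric half-disc of radius $\frac12$,
\[
\|z_1-z_2\|_{C^4}+\|F_1-F_2\|_{C^4}\lesssim M^C\sup\big(|z_1-z_2|+|F_1-F_2|\big),
\]
where the supremum is taken over the larger half-disc.
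\end{lem}

\begin{proof}
The boundary conditions are
\[
\Im F'=\tfrac23\Im(\bar zz'),\qquad
\Im(\log z')'=|z'|\Big(\tfrac13\Re F-\tfrac23\Re\frac{zF'}{z'}+\tfrac12\Big|\frac{F'}{z'}\Big|^2\Big).
\]
Let $j\ge1$. By Schauder's estimates, the first condition bounds $F$ in $C^{j,1/2}$ in terms of $\sup|F|$ and the same norm of $z$. The second bounds $z$ in $C^{j+1,1/2}$ in terms of the $C^{j,1/2}$ norms of $z$ and $F$. So all derivatives of both solutions are bounded by powers of $M$ on smaller half-discs. The differences satisfy linear conditions of the same form, with coefficients bounded by powers of $M$. The same estimates apply to them, and the lower-order norms are absorbed by interpolation in the usual interior norms \cite[Chapter 6]{GT}.
\end{proof}

\begin{thebibliography}{CCGGP}

\bibitem[AFM]{AFM} M.~J. Ablowitz, A.~S. Fokas and Z.~H. Musslimani, \emph{On a new non-local formulation of water waves}, J. Fluid Mech. \textbf{562} (2006), 313--343.

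\bibitem[BK]{BK} J.~Billingham and A.~C. King, \emph{Surface-tension-driven flow outside a slender wedge with an application to the inviscid coalescence of drops}, J. Fluid Mech. \textbf{533} (2005), 193--221.

\bibitem[CCGGP]{CCGGP} A.~Carballeira, G.~Castro-L\'opez, E.~Garc\'ia-Ju\'arez, J.~G\'omez-Serrano and M.~Pasquariello, \emph{Self-similar solutions for capillary water waves}, arXiv:2611.31192.

\bibitem[CCV]{CCV} S.~Correia, R.~C\^ote and L.~Vega, \emph{Asymptotics in Fourier space of self-similar solutions to the modified Korteweg--de Vries equation}, arXiv:1807.02302.

\bibitem[Cr]{Cr} G.~D. Crapper, \emph{An exact solution for progressive capillary waves of arbitrary amplitude}, J. Fluid Mech. \textbf{2} (1957), 532--540.

\bibitem[DEJ]{DEJ} L.~Duchemin, J.~Eggers and C.~Josserand, \emph{Inviscid coalescence of drops}, J. Fluid Mech. \textbf{487} (2003), 167--178.

\bibitem[GM]{GM} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

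\bibitem[GP]{GP} J.~G\'omez-Serrano and M.~Pasquariello, \emph{Self-similar solutions for the gSQG patch equations}, arXiv:2610.32857.

\bibitem[GT]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[KM]{KM} J.~B. Keller and M.~J. Miksis, \emph{Surface tension driven flows}, SIAM J. Appl. Math. \textbf{43} (1983), 268--277.

\bibitem[KMV]{KMV} J.~B. Keller, P.~A. Milewski and J.-M. Vanden-Broeck, \emph{Merging and wetting driven by surface tension}, Eur. J. Mech. B Fluids \textbf{19} (2000), 491--502.

\bibitem[OS]{OS} H.~Okamoto and M.~Sh\=oji, \emph{The Mathematical Theory of Permanent Progressive Water-Waves}, World Scientific, 2001.

\end{thebibliography}

\end{document}
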